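\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Vir}{Vir}

\begin{document}

\baselineskip 17pt
\parskip 7pt

\title[The Number of Equations of a Singular Support]{$q$-Series and the
Number of Equations for the Singular Supports of Minimal Models and Lattice
Vertex Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The singular support of a vertex algebra is cut out by differential equations
in the arc space of its associated scheme. We prove that the number of
equations needed for the $(p,p')$ Virasoro minimal model with $3\le p<p'$ tends
to infinity with $p'$, and that it grows at least linearly in $p$. A parallel
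theorem is proved for lattice vertex algebras. In particular a lattice vertex
algebra can be classically free only if its lattice is a root lattice.
\end{abstract}

\maketitle

\section{Introduction}

In Ref.~\cite{Li}, Haisheng Li attached to a vertex algebra $V$ a decreasing
filtration $F^\bullet V$ whose associated graded space $\gr V$ is a commutative
algebra with a derivation $\partial$. Its spectrum is the singular support of
$V$. The degree zero part is Zhu's $C_2$-algebra $R_V$, and there is a
surjection of differential algebras~\cite{Li,Ara}
\begin{equation}
  \pi : JR_V \longrightarrow \gr V ,
\end{equation}
where $JR$ denotes the arc algebra of $R$. We put $K_V=\ker\pi$, and we write
\begin{equation*}
  \nu(V)\in\{0,1,2,\dots,\infty\}
\end{equation*}
for the least number of generators of $K_V$ as a differential ideal. The vertex
algebra is called classically free if $\nu(V)=0$.

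The question whether $\nu(V)$ is finite goes back to Arakawa and
Linshaw~\cite{AL}, and finiteness is a hypothesis in the theorem of van Ekeren
and Heluani on the first chiral homology group~\cite{EH2}. The problem of
finding the rational vertex algebras with $\nu(V)=0$ is stated in
Ref.~\cite{HaoLi}. The basic examples are the Virasoro minimal models
$\Vir_{p,p'}$, with coprime $2\le p<p'$. Van Ekeren and Heluani~\cite{EH1}
proved that $\nu(\Vir_{p,p'})=0$ exactly for $p=2$, where classical freeness is
a form of the Andrews--Gordon identity. Andrews, van Ekeren and
Heluani~\cite{AEH} proved that
\begin{equation*}
  \nu(\Vir_{3,4})=1 .
\end{equation*}
They also wrote down one equation for every $\Vir_{3,p'}$, and observed that it
does not suffice for $p'\ge5$. We know of no earlier lower bound larger than
$2$ for a minimal model. Finite systems of equations for several families of
cosets are given in Ref.~\cite{LS}.

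This paper settles the uniform version of the finiteness question for minimal
models: apart from the series $p=2$, no infinite family of them is described by
a bounded number of equations. We do not decide whether $\nu(\Vir_{p,p'})$ is
finite for each individual model. Our bounds hold in either case.

We write $(q)_\infty=\prod_{n\ge1}(1-q^n)$, and
$\chi_M(q)=\sum_n \dim M_n\,q^n$ for a space $M$ graded by conformal weight.
The notation $f\preceq g$ means that $g-f$ has non-negative coefficients. Our
main result is the following.

\begin{theorem}
  \label{thm:vir}
  Let $3\le p<p'$ be coprime. Then
  \begin{align}
    \nu(\Vir_{p,p'}) & > \frac{p}{23},
    \label{linear}
    \\[2mm]
    \nu(\Vir_{p,p'}) & \ge
    \frac{\log p'-\log(200\log p')}{\log(8\log p')} .
    \label{logarithmic}
  \end{align}
  In particular, for every $N$ only finitely many minimal models satisfy
  $0<\nu(\Vir_{p,p'})\le N$.
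\end{theorem}

There is a counterpart for the vertex algebra $V_L$ of a positive definite even
lattice $L$. A non-zero vector $\alpha\in L$ is a strict Voronoi vector if
\begin{equation}
  \label{voronoi}
  (\gamma,\gamma)>(\alpha,\gamma)
  \qquad\text{for all $\gamma\in L\setminus\{0,\alpha\}$} .
\end{equation}
These vectors correspond to the facets of the Voronoi cell~\cite{CS}. A root is
a vector of norm $(\alpha,\alpha)=2$, and a root lattice is a lattice generated
by its roots.

\begin{theorem}
  \label{thm:lattice}
  We have
  \begin{equation}
    \label{lattice_bound}
    \nu(V_L)\ \ge\ \sum_{\alpha}\left(\frac{(\alpha,\alpha)}{2}-1\right),
  \end{equation}
  where $\alpha$ runs over the strict Voronoi vectors of $L$. If $V_L$ is
  classically free, then $L$ is a root lattice. More generally, for every $N$
  there is a finite list of lattices such that each $L$ with $\nu(V_L)\le N$ is
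  the orthogonal sum of a root lattice and a lattice in the list.
\end{theorem}

The proofs rely on the following standard facts. Let $\Vir^c$ be the universal
Virasoro vertex algebra with $c=1-6(p-p')^2/(pp')$, let $I$ be its maximal
ideal, so that $\Vir_{p,p'}=\Vir^c/I$, and put
\begin{equation*}
  s=\tfrac12\,(p-1)(p'-1).
\end{equation*}
\begin{itemize}
\item
  \emph{The maximal ideal} (Refs.~\cite{FFu,IK}). The Virasoro module $I$ is
  irreducible. Its highest weight vector $v$ has weight $2s$, and
  $L_{-2}^{s}\mathbf 1$ occurs in $v$ with non-zero coefficient. The module $I$
  is the quotient of the Verma module of highest weight $2s$ by the sum of two
  Verma submodules, of highest weights $2s+2p-1$ and $2s+2p'-1$. Hence
  \begin{equation}
    \label{lower}
    \chi_I(q)\ \succeq\ q^{2s}\,\frac{1-q^{2p-1}-q^{2p'-1}}{(q)_\infty}.
  \end{equation}

\item
  \emph{The associated graded algebra} (Ref.~\cite{Ara}, and
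  Ref.~\cite[\S2]{AEH}). Let $G_n\subset\Vir^c$ be spanned by the vectors
  $L_{-j_1}\cdots L_{-j_r}\mathbf 1$ with $r\le n$ and $j_i\ge2$. On each weight
  space this is the Li filtration up to reindexing. Its associated graded
  algebra is
  \begin{equation*}
    A=\mathbb C[u_0,u_1,u_2,\dots],\qquad \partial u_j=(j+1)\,u_{j+1},
  \end{equation*}
  where $u_j$ is the symbol of $L_{-j-2}$ and has weight $j+2$. Let
  $J_k\subset A$ be the differential ideal generated by $u_0^k$. For
  $V=\Vir_{p,p'}$ we have
  \begin{equation}
    \label{kernel}
    JR_V=A/J_s,\qquad \gr V=A/\gr I,\qquad K_V=\gr I/J_s .
  \end{equation}

\item
  \emph{Homogeneous generators.} Let $(JR_V)_+$ be the part of positive weight.
  By induction on the weight, homogeneous elements generate $K_V$ if and only
  if they span $K_V$ modulo $(JR_V)_+K_V+\partial K_V$. Thus
  \begin{equation}
    \label{nakayama}
    \nu(V)=\dim K_V\big/\bigl((JR_V)_+K_V+\partial K_V\bigr).
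  \end{equation}
\end{itemize}

Theorem~\ref{thm:vir} is proved in Section~\ref{sec:proof1}. Comparing the
character of $\gr I$ with that of $J_s$ detects the first
equation~\cite{EH1,AEH}. We compare it instead with all the larger ideals
$J_{s-m}$. Each of them contains the equations of small weight but is too small
to contain $\gr I$, and the deficit has to be supplied by equations of large
weight. Theorem~\ref{thm:lattice} is proved in Section~\ref{sec:proof2}, and
Section~\ref{sec:root} concerns root lattices.

\section{Proof of Theorem~\ref{thm:vir}}
\label{sec:proof1}

A monomial $u_{j_1}\cdots u_{j_n}$ has degree $n$, order $D=j_1+\dots+j_n$, and
weight $2n+D$. The ideals $\gr I$ and $J_k$ are bihomogeneous for degree and
weight. An element of weight $2s+\ell$ is said to have level $\ell$.

\begin{lemma}
  \label{lem:degree}
  Every non-zero bihomogeneous element of $\gr I$ has degree at least $s$.
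\end{lemma}

\begin{proof}
  The operators $L_m$ with $m\ge-1$ annihilate $\mathbf 1$. By the commutation
  relations and induction on $n$, they preserve every $G_n$.

  Suppose that $I\cap G_{s-1}\ne0$, and take a non-zero vector of least weight
  in this graded space. It is annihilated by all $L_m$ with $m>0$. Since $I$ is
  irreducible, it is a multiple of $v$. But $v\notin G_{s-1}$, because
  $L_{-2}^s\mathbf 1$ occurs in $v$. Hence $I\cap G_{s-1}=0$.
\end{proof}

The next lemma is the first of Gordon's difference conditions, which are known
to describe a basis of $A/J_k$~\cite{FFr,BMS}. We include the short proof of
the part that is used.

\begin{lemma}
  \label{lem:gordon}
  Let $k\ge1$. A monomial of degree $n$ and order $D<2(n-k+1)$ belongs to
  $J_k$.
\end{lemma}

\begin{proof}
  Put $u(z)=\sum_j u_jz^j=\mathrm e^{z\partial}u_0$. The coefficients of
  $u(z)^k$ lie in $J_k$. For $0\le i\le k$ the coefficient of $z^i$ is
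  \begin{equation*}
    \binom ki\,u_0^{k-i}u_1^{i}
    +\bigl(\text{terms divisible by $u_0^{k-i+1}$}\bigr).
  \end{equation*}
  Let $f_0$ and $f_1$ be the exponents of $u_0$ and $u_1$ in a monomial of
  degree $n$ and order $D$. Then $D\ge2(n-f_0-f_1)$, so the hypothesis gives
  $f_0+f_1\ge k$. The monomial is therefore divisible by some
  $u_0^{k-i}u_1^i$. Modulo $J_k$ it is a combination of monomials with the same
  degree and order and with larger $f_0$. Descending induction on $f_0\le n$
  completes the proof.
\end{proof}

\begin{coro}
  \label{coro:contain}
  For $0\le m<s$, every element of $\gr I$ of level $\ell\le2m+1$ belongs to
  $J_{s-m}$.
\end{coro}

\begin{proof}
  By Lemma~\ref{lem:degree} each monomial of such an element has degree
  $n\ge s$. Its order is $D=\ell-2(n-s)\le2m+1<2\bigl(n-(s-m)+1\bigr)$, and
  Lemma~\ref{lem:gordon} applies with $k=s-m$.
\end{proof}

We also need upper bounds for the characters of differential ideals.

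\begin{lemma}
  \label{lem:upper}
  The differential ideal generated by one element of weight $w$ has character
  $\preceq q^w/(q)_\infty$. For $k\ge0$ we have
  \begin{equation}
    \label{upper}
    \chi_{J_k}(q)\ \preceq\ q^{2k}\,\frac{1-q^3}{(q)_\infty}.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $\mathcal D=\bigoplus_{j\ge0}A\,\partial^j$ be the ring of polynomials in
  $\partial$ with the rule $\partial\,a=a\,\partial+\partial(a)$. It has no zero
  divisors, as one sees from leading coefficients. Since $\partial$ has weight
  $1$, its character is $1/(q)_\infty$. The differential ideal generated by $x$
  is $\mathcal Dx$, which gives the first claim.

  The operator $P=u_0\,\partial-k\,u_1$ has weight $3$ and annihilates $u_0^k$.
  Thus $J_k$ is, up to a shift of weights by $2k$, a quotient of
  $\mathcal D/\mathcal DP$. This space has character $(1-q^3)/(q)_\infty$.
\end{proof}

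Write $\nu=\nu(\Vir_{p,p'})$. If $\nu=\infty$ there is nothing to prove, so we
assume that $\nu$ is finite. By eqs.~\eqref{kernel} and~\eqref{nakayama}, the
differential ideal $\gr I$ is generated by $u_0^s$ and by homogeneous elements
$x_1,\dots,x_\nu$. Let $\ell_i$ be the level of $x_i$.

\begin{prop}
  \label{prop:main}
  For every integer $m\ge0$ and every real $0<q<1$,
  \begin{equation}
    \label{main}
    \sum_{i\,:\,\ell_i\ge2m+2}q^{\ell_i}
    \ \ge\
    1-q^{2p-1}-q^{2p'-1}-q^{-2m}\,(1-q^3).
  \end{equation}
\end{prop}

\begin{proof}
  Put $k=\max(s-m,0)$. The ideal $J_k$ contains $u_0^s$ and all $x_i$ with
  $\ell_i\le2m+1$. This is Corollary~\ref{coro:contain} if $m<s$, and otherwise
  it holds because $J_0=A$. Hence
  \begin{equation*}
    \gr I\ \subset\ J_k+\sum_{\ell_i\ge2m+2}\mathcal Dx_i .
  \end{equation*}
  As $\chi_{\gr I}=\chi_I$, eq.~\eqref{lower} and Lemma~\ref{lem:upper} give
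  \begin{equation*}
    q^{2s}\,\frac{1-q^{2p-1}-q^{2p'-1}}{(q)_\infty}
    \ \preceq\
    q^{2k}\,\frac{1-q^3}{(q)_\infty}
    +\sum_{\ell_i\ge2m+2}\frac{q^{2s+\ell_i}}{(q)_\infty}.
  \end{equation*}
  All these series converge for $0<q<1$. As in the argument of Golod and
  Shafarevich~\cite{GS}, we evaluate them at such a point. Multiplying by the
  positive number $q^{-2s}(q)_\infty$ and using $q^{2k-2s}\le q^{-2m}$, we
  obtain eq.~\eqref{main}.
\end{proof}

\begin{proof}[Proof of eq.~\eqref{linear} in Theorem~\ref{thm:vir}]
  Since $2p-1\ge5$, eq.~\eqref{lower} shows that $\gr I$ has dimension at least
  $3$ at level $3$. By eq.~\eqref{upper}, $J_s$ has dimension at most $2$
  there. Thus $\nu\ge1$, which suffices for $p\le22$.

  Let $p\ge23$, and set
  \begin{equation*}
    q=\mathrm e^{-t},\qquad t=\frac{\log10}{2p-1}.
  \end{equation*}
  Then $1-q^{2p-1}-q^{2p'-1}\ge4/5$ and $1-q^3\le3t$. As $2/(15t)>1$, there is
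  an integer $m\ge0$ with
  \begin{equation*}
    q^{-2m}\le\frac{2}{15\,t}<q^{-2m-2}.
  \end{equation*}
  For this $m$ the right hand side of eq.~\eqref{main} is at least $2/5$, and
  the left hand side is at most $\nu\,q^{2m+2}$. Therefore
  \begin{equation*}
    \nu>\frac{4}{75\,t}=\frac{4\,(2p-1)}{75\log10}>\frac{2p-1}{44}>\frac p{23}.
    \qedhere
  \end{equation*}
\end{proof}

When $p$ is fixed, one value of $q$ is not enough. We let $q$ approach $1$
through many scales, and find an equation at each of them.

\begin{prop}
  \label{prop:window}
  If $100\le T\le p'/(2\log p')$, then some level $\ell_i$ satisfies
  \begin{equation}
    \label{window}
    \frac T4<\ell_i\le T\log(\nu T).
  \end{equation}
\end{prop}

\begin{proof}
  Set $t=1/T$, $q=\mathrm e^{-t}$ and $m=\lfloor T/8\rfloor$, so that
  $2mt\le1/4$ and $2m+2>T/4$. We have
  \begin{gather*}
    1-q^{2p-1}\ge1-\mathrm e^{-5t}\ge5t-12.5\,t^2,
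    \\[1mm]
    q^{2p'-1}\le\mathrm e^{-p'/T}\le(p')^{-2}\le t^2,
    \\[1mm]
    q^{-2m}(1-q^3)\le3\,\mathrm e^{1/4}\,t\le3.86\,t .
  \end{gather*}
  Since $t\le1/100$, Proposition~\ref{prop:main} yields
  \begin{equation*}
    \sum_{\ell_i>T/4}\mathrm e^{-\ell_it}\ \ge\ 1.14\,t-13.5\,t^2\ \ge\ t .
  \end{equation*}
  The sum has at most $\nu$ terms, so one of them is at least $t/\nu$. This is
  eq.~\eqref{window}.
\end{proof}

\begin{proof}[Proof of eq.~\eqref{logarithmic} in Theorem~\ref{thm:vir}]
  Let $X$ be the right hand side of eq.~\eqref{logarithmic}, and put
  $\lambda=\log p'$. We may assume that $X\ge0$ and, since $X<p'$, that
  $\nu\le p'$. The numbers
  \begin{equation*}
    T_j=100\,(8\lambda)^j
  \end{equation*}
  satisfy $100\le T_j\le p'/(2\lambda)$ for $0\le j\le\lfloor X\rfloor$, and
  then $\log(\nu T_j)\le2\lambda$. By Proposition~\ref{prop:window}, each of the
  intervals
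  \begin{equation*}
    \bigl(T_j/4,\ 2\lambda T_j\bigr]=\bigl(T_j/4,\ T_{j+1}/4\bigr],
    \qquad 0\le j\le\lfloor X\rfloor,
  \end{equation*}
  contains some $\ell_i$. They are disjoint, so
  $\nu\ge\lfloor X\rfloor+1>X$. As $X\to\infty$ with $p'$, the last assertion of
  the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:lattice}}
\label{sec:proof2}

Let $V=V_L$. It is graded by weight and by charge $\gamma\in L$. In charge
$\gamma$ the least weight is $(\gamma,\gamma)/2$, and it is attained only by
the multiples of $\mathrm e^\gamma$. These gradings pass to $R_V$, $JR_V$ and
$\gr V$. The last two algebras have a third grading, the order, which is the
number of derivatives in $JR_V$ and the index of the Li filtration in $\gr V$.
The map $\pi$ preserves all three gradings.

The role of the Voronoi cell in the description of $R_V$ is due to Gaberdiel
and Gannon~\cite{GG}. For each strict Voronoi vector we isolate the part of
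$\gr V$ generated by $\mathrm e^\alpha$. This is a principal subspace in the
sense of Stoyanovsky and Feigin~\cite{SF}.

Fix a strict Voronoi vector $\alpha$, and let $x\in R_V$ be the class of
$\mathrm e^\alpha$. Define a grading $\delta$ by
\begin{equation}
  \delta=\text{weight}-\text{order}-\tfrac12\,(\alpha,\text{charge}).
\end{equation}
It is additive under products and is preserved by $\partial$.

\begin{lemma}
  \label{lem:delta}
  We have $\delta\ge0$ on $JR_V$, and the part with $\delta=0$ is generated by
  the elements $\partial^jx$ with $j\ge0$. Moreover $\pi(\partial^jx)\ne0$ for
  all $j\ge0$.
\end{lemma}

\begin{proof}
  On the part of $R_V$ with charge $\gamma$ we have
  $2\delta\ge(\gamma,\gamma)-(\alpha,\gamma)$. By eq.~\eqref{voronoi} it follows
  that $\delta\ge0$ on $R_V$, and that the part with $\delta=0$ is spanned by
  $1$ and $x$. The algebra $JR_V$ is generated by $R_V$ and its derivatives, so
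  the first two claims follow. In particular $\delta\ge0$ on $\gr V$.

  The vector $L_{-1}^{j}\mathrm e^\alpha$ is non-zero and belongs to $F^jV$. The
  filtration is finite on each weight space. If the vector belonged to
  $F^{j+1}V$, it would thus have a non-zero symbol of some order $D>j$. This
  symbol would have $\delta=j-D<0$, which is impossible. Hence its class
  $\pi(\partial^jx)$ in $F^jV/F^{j+1}V$ is non-zero.
\end{proof}

\begin{prop}
  \label{prop:quadratic}
  For $1\le j<(\alpha,\alpha)/2$, the element $x\,\partial^{2j}x$ belongs to
  $K_V$ but not to $(JR_V)_+K_V+\partial K_V$.
\end{prop}

\begin{proof}
  The element has charge $2\alpha$ and weight $(\alpha,\alpha)+2j$. The least
  weight of $V$ in this charge is $2(\alpha,\alpha)$, so the element belongs to
  $K_V$.

  We have $x\ne0$ and $x^2=0$ in $R_V$. The quotient of $R_V$ by its part with
  $\delta>0$ is therefore $\mathbb C[x]/(x^2)$. This gives a homomorphism of
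  differential algebras
  \begin{equation*}
    \rho:JR_V\longrightarrow B=J\bigl(\mathbb C[x]/(x^2)\bigr),
  \end{equation*}
  which vanishes on the part with $\delta>0$. Let $B_n\subset B$ be the part of
  degree $n$ in $x$ and its derivatives.

  By Lemma~\ref{lem:delta}, $K_V$ has no non-zero element with $\delta=0$ and
  with charge $0$ or $\alpha$. Hence $\rho(K_V)\subset\bigoplus_{n\ge2}B_n$, and
  \begin{equation*}
    \rho\bigl((JR_V)_+K_V+\partial K_V\bigr)
    \ \subset\ \partial B_2\oplus\bigoplus_{n\ge3}B_n .
  \end{equation*}
  It remains to show that $x\,\partial^{2j}x\notin\partial B_2$. On quadratic
  differential polynomials define a linear form by
  \begin{equation*}
    \partial^ax\;\partial^bx\ \longmapsto\
    \begin{cases}
      (-1)^a & \text{for $a+b=2j$},\\
      0 & \text{otherwise}.
    \end{cases}
  \end{equation*}
  The rule is symmetric in $a$ and $b$. The form vanishes on all total
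  derivatives, and also on $x^2$ because $j\ge1$. It therefore descends to
  $B_2/\partial B_2$, and its value on $x\,\partial^{2j}x$ is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
  For distinct pairs $(\alpha,j)$, the elements of
  Proposition~\ref{prop:quadratic} differ in charge or in weight. They are
  linearly independent in the quotient of eq.~\eqref{nakayama}, and
  eq.~\eqref{lattice_bound} follows.

  If $\beta\ne0$ is not a strict Voronoi vector, then $\beta=\gamma+\gamma'$
  with $\gamma,\gamma'\ne0$ and $(\gamma,\gamma')\ge0$. Both summands are
  shorter than $\beta$. By induction on the norm, the strict Voronoi vectors
  generate $L$.

  Now let $\nu(V_L)\le N$, and let $S=-S$ be the set of strict Voronoi vectors
  which are not roots. By eq.~\eqref{lattice_bound}, $S$ has at most $N$
  elements, and each has norm at most $2N+2$. The lattice $L$ is generated by
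  $S$ and the roots. For $N=0$ it is thus a root lattice.

  In general let $E$ be the real span of $S$. The reflection in a root preserves
  $L$, hence $S$ and $E$. Every root therefore lies in $E$ or in $E^\perp$. It
  follows that $L=L_1\perp L_2$, where $L_1$ is generated by $S$ and the roots
  in $E$, and $L_2$ is generated by the roots in $E^\perp$. The rank of $L_1$ is
  at most $N/2$, and Hadamard's inequality bounds its determinant by
  $(2N+2)^{N/2}$. Up to isometry there are finitely many positive definite
  integral lattices of bounded rank and determinant~\cite{CS}.
\end{proof}

\section{Root Lattices and Classical Freeness}
\label{sec:root}

Theorem~\ref{thm:lattice} reduces the classification of classically free
lattice vertex algebras to the root lattices, that is, to simply laced affine
vertex algebras at level one. Classical freeness was expected in
Ref.~\cite{AEH} for all simple Lie algebras at all positive integral levels,
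and the level one case is treated in Refs.~\cite{Fe,EH2}. The type $E_8$ has to
be excepted, however.

This exception is related to the observation of Gaberdiel and Gannon~\cite{GG}
that the $C_2$-algebra of $V_{E_8}$ is larger than its Zhu algebra. The two
algebras are compared for classically free vertex algebras in Ref.~\cite{SZ},
and we claim no priority for the exception itself. We record a direct count,
which locates an equation.

\begin{prop}
  \label{prop:E8}
  For $V=V_{E_8}$, the part of $K_V$ of weight $4$ has dimension at least
  $3875$.
\end{prop}

\begin{proof}
  We have
  \begin{equation*}
    \chi_V(q)=1+248\,q+4124\,q^2+34752\,q^3+213126\,q^4+\cdots .
  \end{equation*}
  The algebra $R=R_V$ is generated by $\mathfrak g=V_1$, so $R=S\mathfrak g/M$
  for a graded ideal $M=M_2\oplus M_3\oplus\cdots$. Here
  $\dim R_2=4124-248=3876$ and $\dim S^2\mathfrak g=30876$, whence
  $\dim M_2=27000$. We split the weight $4$ part of $JR$ by polynomial degree.

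  In degree one it is $\partial^3\mathfrak g$, of dimension $248$. In degree two
  the relations are $\partial^2M_2$, and the dimension is
  \begin{equation*}
    248^2+30876-27000=65380 .
  \end{equation*}
  In degree three the relations are
  \begin{equation*}
    (\partial\mathfrak g)\,M_2+\mathfrak g\,\partial M_2+\partial M_3
    \ \subset\ (\partial\mathfrak g)\,M_2+\partial(S^3\mathfrak g).
  \end{equation*}
  This part therefore maps onto the cokernel of an equivariant map
  $S^3\mathfrak g\to\mathfrak g\otimes R_2$. The target has dimension $961248$,
  and the irreducible summands of $S^3\mathfrak g$ have dimensions $248$,
  $30380$, $779247$ and $1763125$. The last summand must be sent to zero, so the
  cokernel has dimension at least
  \begin{equation*}
    961248-248-30380-779247=151373 .
  \end{equation*}
  Altogether the weight $4$ part of $JR$ has dimension at least
  $217001=213126+3875$.
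\end{proof}

The formation of $R_V$, $JR_V$ and $\gr V$ commutes with tensor products.
Combining Theorem~\ref{thm:lattice} with Proposition~\ref{prop:E8}, we obtain
the following.

\begin{coro}
  If $V_L$ is classically free, then $L$ is an orthogonal sum of root lattices
  of types $A_n$, $D_n$, $E_6$ and $E_7$.
\end{coro}

We do not prove the converse here.

\end{document}
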